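\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\JJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{Fraenkel--Simpson Problem}
\newtheorem*{main}{Main Theorem}

\begin{document}
\title{Solution of the Fraenkel--Simpson problem for long words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraenkel and Simpson asked for the largest number $M(n)$ of distinct squares in a
word of length $n$. Brlek and Li proved that $M(n)<n$, so squares, like
palindromes, have a non-negative defect. We study this defect through an analogue
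of the Brlek--Reutenauer identity and determine $M(n)$ exactly for all sufficiently
large $n$. In particular, $M(n)=n-\sqrt{19n/6}+O(1)$. The maximum over all
alphabets is attained by binary words with zero palindromic defect.
\end{abstract}

\maketitle

\section{Introduction}

A word of length $n$ contains at most $n$ distinct non-empty palindromes
\cite{DJP}, and the number of missing ones is its palindromic defect. The identity
of Brlek and Reutenauer \cite{BR}, proved for infinite words with language closed
under reversal by Balkov\'a, Pelantov\'a and Starosta \cite{BPS}, distributes this
defect among the Rauzy graphs of the word. For palindromes, the bound $n$ is attained
for every $n$. The corresponding extremal question for squares, i.e., non-empty words
of the form $vv$, goes back to \cite{FS}.

\begin{problem}
Let $\Sq(w)$ be the number of distinct squares which are factors of $w$. Determine
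$M(n)=\max\{\Sq(w)\colon |w|=n\}$, the alphabet being arbitrary.
\end{problem}

Fraenkel and Simpson showed that $M(n)<2n$ and constructed words with
$n-O(\sqrt n)$ squares. After several improvements, among them \cite{Ilie,DFT},
Brlek and Li \cite{BL1} proved $M(n)<n$ by counting independent cycles in Rauzy
graphs. The best upper bounds in the literature have the form $n-\Theta(\log n)$,
see \cite{BL2,TGI} and the account in \cite{Hamai}. Exact values have been found
by computer search for short words only. We solve the problem for all long words.
For a positive integer $\Lambda$, put
$$F(\Lambda)=\max_{h\in\mathbb Z}\ \bigl(6h^2+9h+5-(5h+2-\Lambda)^2\bigr)
=\tfrac{6}{19}\Lambda^2+O(\Lambda).$$

\begin{main}
For every sufficiently large $n$,
$$M(n)=n-\min\{\Lambda\colon F(\Lambda)\geq n\}=n-\sqrt{19n/6}+O(1).$$
The maximum is attained by a binary word with zero palindromic defect.
\end{main}

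Some restriction on $n$ is necessary: $M(17)\geq 12$ and $M(27)\geq 20$ by
\cite{OEIS}, whereas the formula gives $11$ and $19$. We do not compute the
threshold.

We call $\Lambda(w)=|w|-\Sq(w)$ the \emph{square defect} of $w$. The Main Theorem
follows at once from the next three theorems.

\begin{thm}\label{construction}
For every sufficiently large $\Lambda$ there is a binary word of length
$F(\Lambda)$ all of whose prefixes have square defect at most $\Lambda$ and zero
palindromic defect.
\end{thm}

\begin{thm}\label{asymptotic}
We have $|w|\leq(\frac{6}{19}+o(1))\,\Lambda(w)^2$ as $|w|\to\infty$.
\end{thm}

\begin{thm}\label{exact}
If $\Lambda(w)$ is sufficiently large, then $|w|\leq F(\Lambda(w))$.
\end{thm}

Two ingredients come from earlier work. The triples of blocks in our construction
are those of \cite{FS}. The independence of short cycles (Lemma~\ref{indep}) is the
key idea of \cite{BL1}, and its formulation through Lyndon words follows \cite{TGI}.
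The main new tool is Proposition~\ref{split}, in which Rauzy graphs are cut into
pieces and reassembled with fewer identifications.

\section{Preliminaries}

A \emph{necklace} is the conjugacy class of a primitive word, and we name it by any
of its members. For a necklace $z$, we denote by $\zz=(\zz_i)_{i\in\mathbb Z}$ the
word $\cdots zzz\cdots$ and write $\zz[i,j)=\zz_i\cdots\zz_{j-1}$. The
lexicographically least member of $z$ is its \emph{Lyndon word}. We use the
following classical facts, see \cite{Lo}.
\begin{itemize}
\item (Fine--Wilf) A word with periods $p,q$ and length at least $p+q-\gcd(p,q)$ has
period $\gcd(p,q)$. Hence, for distinct necklaces $y$ and $z$, common factors of
$\yy$ and $\zz$ have length at most $|y|+|z|-2$.
\item Lyndon words are unbordered. A Lyndon word occurring in $\zz$ is a factor of
the Lyndon word of $z$.
\item (Critical factorization) A word with least period $P\geq2$ can be written as
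$vv'$ with $0<|v|<P$ so that, in any word containing it, each square centred between
$v$ and $v'$ has length at least $2P$.
\end{itemize}

A \emph{language} will be a finite non-empty set of words closed under taking
factors; $\LL(w)$ is the set of factors of $w$. The \emph{Rauzy graph}
$\Gamma_k(\LL)$ has the words of length $k$ as vertices, and each word of length
$k+1$ is an edge from its prefix to its suffix. Components and cycles are understood
without regard to orientation. Let $\kappa_k$ be the number of components, $Z_k$ the
rational cycle space and $\CC(k)$ the number of vertices. Then
\begin{equation}\label{euler}
\beta_k:=\dim Z_k=\CC(k+1)-\CC(k)+\kappa_k .
\end{equation}
Summing over $k$, we may define
$$\nu(\LL)=\sum_{k\geq0}\beta_k=\sum_{k\geq1}\kappa_k,\qquad
\Lambda(\LL)=\nu(\LL)-\Sq(\LL),$$
where $\Sq(\LL)$ is the number of squares in $\LL$. The second sum gives
$\nu(\LL(w))=|w|$. The first one shows that $\nu$ is monotone under inclusion and that
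\begin{equation}\label{super}
\nu(\KK\cup\LL)\geq\nu(\KK)+\nu(\LL)-\nu(\KK\cap\LL).
\end{equation}

A language is \emph{closed} if it contains every square whose longest proper prefix
it contains.

\begin{lem}\label{closure}
For every word $w$ there is a closed language $\LL\supset\LL(w)$ with
$\Lambda(\LL)\leq\Lambda(w)$.
\end{lem}

\begin{proof}
Suppose that a language contains the longest proper prefix of a square $v$, but not
$v$. Add the missing suffixes of $v$, of lengths $h,\dots,|v|$, say. Then
$\Gamma_{h-1}$ gains one edge, and the higher graphs gain only pendant edges or
isolated vertices. So $\nu$ grows by at most one, while $\Sq$ grows by at least one.
Starting from $\LL(w)$, we never create a word longer than $|w|+1$, hence the process
stops.
\end{proof}

From now on $\LL$ is closed. A necklace $z$ is a \emph{root} if $zz\in\LL$. The set
of squares of $\LL$ is closed under conjugation, and every letter of $\LL$ is a root.
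If $z$ is a root of length $p$, the even powers of its members which lie in $\LL$ are
all factors of $\zz$ of lengths $2p,4p,\dots,2g(z)$, for some multiple $g(z)$ of $p$.
There are $g(z)$ of them, so $\Sq(\LL)=\sum_z g(z)$.

A necklace $z$ is \emph{present} in $\Gamma_k$ if all factors of $\zz$ of length
$k+1$ are edges. They form a closed walk, the \emph{cycle of $z$}. A root is present
whenever $k<2g(z)$. For $k\geq|z|-1$, the \emph{own edge} of $z$ is the edge of this
cycle which begins with the Lyndon word of $z$.

\begin{lem}[\cite{BL1}]\label{indep}
The own edge of $z$ lies on the cycle of no other necklace of length at most $|z|$.
Hence the cycles of necklaces of length at most $k+1$ present in $\Gamma_k$ are
linearly independent.
\end{lem}

\begin{proof}
The own edge has least period $|z|$. Ordering the necklaces by length, we get a
triangular system.
\end{proof}

A root $z$ of length $p\geq2$ is \emph{active at $k$} if $p-1\leq k<p+g(z)$. A letter
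$a$ is active at $k$ if $k<2g(a)$. Put
$$T(k)=\beta_k-\#\{\text{roots active at }k\},\qquad \tau=\sum_{k\geq0}T(k).$$
Lemma~\ref{indep} and summation over $k$ give our counterpart of the
Brlek--Reutenauer identity.

\begin{prop}
We have $T(k)\geq0$ for all $k$, and
\begin{equation}\label{identity}
\Lambda(\LL)=\tau+\#\{\text{roots of length}\geq2\}+\sum_{a\ \mathrm{letter}}g(a).
\end{equation}
If $T(k)=0$, then every edge lying on a cycle of $\Gamma_k$ lies on the cycle of an
active root.
\end{prop}

For a root $x$, let $\lambda(x)+g(x)$ be the number of $k\geq|x|-1$ such that $x$ is
present in $\Gamma_k$. A letter has $\lambda(a)=g(a)$, and Lemma~\ref{indep} gives
\begin{equation}\label{lambda}
\lambda(x)\geq g(x)-|x|+1,\qquad \sum_x\lambda(x)\leq\Lambda(\LL),\qquad
\sum_{|x|\geq2}(\lambda(x)-1)\leq\tau .
\end{equation}
If $\LL$ contains a factor of $\xx$ of length $\ell$, then $x$ is present for
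$k\leq\ell-|x|$, so $\lambda(x)\geq\ell-2|x|+2-g(x)$. Averaging with \eqref{lambda},
we get
\begin{equation}\label{power}
\lambda(x)\geq\tfrac12(\ell-3|x|+3).
\end{equation}

Finally, for a set $Y$ of roots, let $\LL_Y$ consist of the factors of $\yy$ of
length at most $2g(y)$, for $y\in Y$. Put $\Lambda(Y)=\nu(\LL_Y)-\sum_{y\in Y}g(y)$.
For the set of all roots, this is at most $\Lambda(\LL)$. The \emph{cost} of adding a
root $z$ to $Y$ is $\Lambda(Y\cup\{z\})-\Lambda(Y)$. If a factor $f$ of $\zz$ is not
in $\LL_Y$, the cycle of $z$ enlarges $Z_k$ for $|f|-1\leq k<2g(z)$. Thus
\begin{equation}\label{cost}
\text{the cost of $z$ is at least}\quad \max\{g(z)-|f|+1,\,-g(z)\}.
\end{equation}
Call $Y$ \emph{hereditary} if it contains each root whose Lyndon word is a factor of
the Lyndon word of a member of $Y$. If we add the remaining roots to a hereditary set
in order of length, each of them costs at least $1$, by \eqref{cost} applied to its
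Lyndon word.

\section{Proof of Theorem \ref{construction}}

Put
$$\Phi(H,J)=\binom{H+2}{2}+(H+1)^2-(H+1-J)^2+H+3 .$$
Substituting $H=2h$, we see that
\begin{equation}\label{FPhi}
F(\Lambda)=\max\{\Phi(H,J)\colon H\text{ even},\ \tfrac32H+J+1=\Lambda\}.
\end{equation}
The maximum is attained with $H=\frac{10}{19}\Lambda+O(1)$ and $J=\frac25H+O(1)$. For
these values, let $I=H-J$ and
$$w=01\;\prod_{a=1}^{I}0^a1\;\prod_{a=I+1}^{H}\bigl(0^a10^{a-1}10^a1\bigr)\;0^H11 .$$
This word has length $\Phi(H,J)$. We list squares and palindromes according to the
place where their first occurrence ends. A block is a maximal run of zeros. Its
position $j\geq0$ is the place reached after the preceding $1$ and $j$ zeros. Write
$[a_1,\dots,a_k]=10^{a_1}1\cdots10^{a_k}1$ and $c=a-1$.

\begin{itemize}
\item The first block of length $a$, where $2\leq a\leq I+1$. The new squares are
$0^{c-j}[c]0^j$ for $1\leq j\leq c$. The new palindromes are $0^j[c]0^j$ for $j<c$
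and $0^c10^c$ for $j=c$. If $a=2$, the last one is replaced by $01010$, and there is
also the square $0101$ for $j=0$.
\item The middle block of the triple $a,c,a$. The new squares are $0^{a-j}[a]0^j$ for
$1\leq j\leq c$. The new palindromes are $0^j[a]0^j$ for $j\leq c$.
\item The last block of this triple. The new squares are $0^c[c]$ for $j=0$ and
$0^{a-j}[c,a,c]0^j$ for $2\leq j\leq a$. The new palindromes are $0^j[c,a,c]0^j$ for
$j<c$ and $0^j[c]0^j$ for $j=c,a$.
\item The block following this triple. The new squares are $0^{c-j}[a,c,a]0^j$ for
$j\leq c$ and $[a]0^a$ for $j=a$. The new palindromes are $0^j[a,c,a]0^j$ for
$j\leq c$ and $0^a10^a$ for $j=a$.
\end{itemize}

In addition, $0^a$ is new at the end of the first block of length $a\geq2$. The first
three letters of $w$ give the palindromes $0$, $1$, $010$. The last two letters give
the squares $0^H[H]$, $11$ and the palindromes $[H,H]$, $11$.

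So every letter brings a new palindrome. The number of letters which bring no new
square is at most
$$3+(I-1)+2J+(H/2-1)=\tfrac32H+J+1=\Lambda,$$
where $H/2-1$ counts the words $0^a$ with odd $a\geq3$. This proves
Theorem~\ref{construction}.

\section{Proof of Theorem \ref{asymptotic}}

In this section, $\LL$ is closed and $\Lambda(\LL)\leq\Lambda$. We first show that
almost all roots have one of two simple shapes. Then we compute the cost of roots of
these shapes.

\subsection{Splittable roots}
Let $z$ be a necklace of length $p$ and let $\sigma\geq0$ be an integer. An integer
$c$, viewed as a cut in $\zz$, is \emph{$\sigma$-critical} if there is no $r$ with
$0<r<p$ such that $\zz[c-r-\sigma,c+r+\sigma)$ has period $r$. Equivalently,
$\zz[c-\sigma,c+p+\sigma)$ has least period $p$. This property persists when $\sigma$
grows. The $0$-critical cuts, simply called \emph{critical}, are those at which
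unbordered conjugates of $z$ begin.

Let $1\leq\sigma\leq p/100$. Put $E_c=\zz[c-2\sigma,c+p+4\sigma)$, and call any
necklace $y$ with $\bigl|2|y|-p\bigr|\leq6\sigma$ a \emph{half}. Cuts $c,c'$ are
\emph{linked} if there are halves $y_1,\dots,y_j$, $j\geq0$, such that any two
consecutive terms of
$$E_c,\ \yy_1,\ \dots,\ \yy_j,\ E_{c'}$$
have a common factor of length $p-2\sigma$. We say that $z$ is
\emph{$\sigma$-splittable} if it has two $\sigma$-critical cuts which are not linked.

\begin{prop}\label{split}
There are at most $56\tau/\sigma$ roots which are $\sigma$-splittable.
\end{prop}

\begin{proof}
Let $m$ be a multiple of $\sigma$, and let $B\neq\emptyset$ be the set of
$\sigma$-splittable roots with length in $(m-\sigma,m]$. It suffices to prove
\begin{equation}\label{window}
\sigma|B|\leq8\sum_{m-2\sigma\leq k<m+5\sigma}T(k).
\end{equation}
Put $m_1=m-2\sigma$, and choose $m_2\in[m+4\sigma,m+5\sigma)$ with $T(m_2)$ minimal.

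Let $G\subset\Gamma_{m_2}$ be the union of the cycles of the roots $y$ with
$2\leq|y|\leq m$ and $2g(y)>m_2$. Any other root with $2\leq|y|\leq m$ which is active
at some $k\geq m_1$ satisfies $m_1<|y|+g(y)\leq2g(y)\leq m_2$. This forces $g(y)=|y|$,
so $y$ is a half for every member of $B$. Let $Y$ consist of these halves and of all
letters, and put $\DD=\LL_Y$.

\smallskip\noindent\emph{Step 1: cutting.}
For $z\in B$ of length $p$, fix unlinked $\sigma$-critical cuts $c,c'$. Let
$e_z,e'_z$ be the prefixes of $E_c,E_{c'}$ of length $m_2+1$. These edges lie on the
cycle of no other root of length at most $m$. Indeed, $e_z$ has least period $p$. If
it also had a period $p+\delta$ with $0<\delta<\sigma$, then
$\zz_i=\zz_{i+p}=\zz_{i-\delta}$ for $c-\sigma\leq i<c+\delta+\sigma$, and $c$ would
not be $\sigma$-critical.

Delete all these edges from $G$, and call the components of the remaining graph $G^-$
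\emph{pieces}. The cycle of $z$ falls into two paths, so $e_z$ and $e'_z$ join the
same pair of pieces. View $z$ as one edge between these pieces, and let $B'\subset B$
be a maximal forest. If $\alpha$ of the roots forming $G$ are active at $m_2$, then
$$\alpha+T(m_2)\geq\beta(G)=\beta(G^-)+2|B|-|B'|\geq\alpha+|B|-|B'|.$$
Here $\beta$ is the dimension of the cycle space. The first inequality holds because
the own edges of the other active roots lie outside $G$. Hence
\begin{equation}\label{forest}
|B'|\geq|B|-T(m_2).
\end{equation}

\smallskip\noindent\emph{Step 2: reassembling.}
For a piece $P$, let $\KK_P$ be the set of factors of its vertices. The graph
$\Gamma_k(\KK_P)$ is connected for $k<m_2$. Put $\KK=\DD\cup\bigcup_P\KK_P$. Give a
pair of pieces $P,P'$ the weight $\max\{|v|\colon v\in\KK_P\cap\KK_{P'}\}$. Extend
$B'$ greedily, by decreasing weight, to a spanning tree on the set of all pieces.

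Take a separate copy of $\KK_P\cup\DD$ for each piece, and glue the copies along the
edges $\{P,P'\}$ of the tree as follows.
\begin{itemize}
\item For $z\in B'$, identify the two copies of each word of $\DD\cup\Pi_z\cup\Pi'_z$.
Here $\Pi_z$ is the set of factors of $e_z$ deprived of its first and last letter, and
$\Pi'_z$ is defined likewise from $e'_z$.
\item For any other edge, identify the two copies of each word of
$\DD\cup(\KK_P\cap\KK_{P'})$.
\end{itemize}
These sets are closed under taking factors, so we obtain graphs $\tilde\Gamma_k$
mapping onto $\Gamma_k(\KK)$. The edges of $\tilde\Gamma_k$ are the vertices of
$\tilde\Gamma_{k+1}$.

Let $m_1\leq k<m_2$. Every word of $\DD$ has only one copy left. If $\KK_P$ and
$\KK_{P'}$ share a word of length $k$, the path from $P$ to $P'$ in the tree uses only
edges of $B'$ and edges of weight at least $k$. Thus all copies of a vertex lie in one
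component, and $\tilde\Gamma_k$ has as many components as $\Gamma_k(\KK)$. Each word
of length $m_2$ has exactly one copy, and each word of length $m_1$ has at least one.
Summing \eqref{euler}, we get
\begin{equation}\label{unfold}
\sum_{m_1\leq k<m_2}\beta(\tilde\Gamma_k)\leq\sum_{m_1\leq k<m_2}\beta_k(\KK)
\leq\sum_{m_1\leq k<m_2}\bigl(\alpha_k+T(k)\bigr),
\end{equation}
where $\alpha_k$ counts the roots of length at most $m$ active at $k$. For the last
inequality, note that the own edges of longer roots are not in $\KK$.

\smallskip\noindent\emph{Step 3: counting cycles.}
The cycle of an active root of length at most $m$ outside $B$ lifts to a single copy
of $\KK_P\cup\DD$. These lifts are independent, since their images are. Each
$z\in B'$, active or not, gives a further cycle $\zeta_z$, which goes from $\Pi_z$ to
$\Pi'_z$ in one of the two adjacent copies and returns in the other.

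Removing $z$ from the tree divides $\tilde\Gamma_k$ into two sides, whose intersection
is $\Gamma_k(\DD\cup\Pi_z\cup\Pi'_z)$. As the cuts are not linked, $\Pi_z$ and $\Pi'_z$
lie in different components of this intersection. (A power of a letter of length $k$
occurs in no half, so the letters create no further connections.) Restrict a cycle to
the first side, take its boundary, and sum the coefficients over the component
containing $\Pi_z$. This linear form equals $\pm1$ on $\zeta_z$. It vanishes on every
cycle contained in one side, hence on all our other cycles. Therefore
$$\beta(\tilde\Gamma_k)\geq\alpha_k-\#\{z\in B\text{ active at }k\}+|B'| .$$
Each $z\in B$ is inactive for at least $\sigma$ of our values of $k$. By
\eqref{forest} and \eqref{unfold},
$\sigma|B|\leq\sum_{m_1\leq k<m_2}T(k)+7\sigma T(m_2)$, which implies \eqref{window}.
\end{proof}

\subsection{Roots which are not splittable}
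Let $z$ be a necklace of length $p$. An integer $\phi$ not divisible by $p$ is an
\emph{$s$-slip} of $z$ if $\zz_i=\zz_{i+\phi}$ for $p-s$ consecutive values of $i$. We
say that $z$ is an \emph{$s$-splice} of a necklace $y$ of length $q$ if $|p-2q|\leq s$
and, for a suitable choice of origins and some $0<\phi\leq q/2+s$,
\begin{equation}\label{splice}
\zz_i=\yy_i\quad(s\leq i<2q-s),\qquad \zz_i=\yy_{i-\phi}\quad(q+s\leq i<3q-s).
\end{equation}

\begin{lem}\label{wall}
If $\zz[i,j)$ has a period $r<p$, then neither $[i,j-r]$ nor $[i+r,j]$ contains all
critical cuts modulo $p$.
\end{lem}

\begin{proof}
For all $c\in[i,j-r]$, the lexicographic comparison of $\zz[c,\infty)$ with
$\zz[c+r,\infty)$ is decided by the same pair of letters. So this interval cannot
contain the beginnings of both the least and the greatest conjugate of $z$, and these
conjugates are unbordered. The other statement follows by reversal.
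\end{proof}

\begin{prop}\label{dichotomy}
There is an absolute constant $K$ with the following property. Let $\sigma\geq1$,
$s=K^8\sigma$ and $|z|\geq100s$. Then $z$ has an $s$-slip, or is an $s$-splice, or is
$\rho$-splittable for some $\rho\in\{\sigma,K^2\sigma,K^4\sigma,K^6\sigma\}$.
\end{prop}

\begin{proof}
Suppose that none of this holds. Below, $\rho$ is one of the four scales, distances of
cuts are measured modulo $p=|z|$, and the constants in $O(\rho)$ do not depend on $K$.

\smallskip\noindent\emph{Claim 1. Let $c,c'$ be $\rho$-critical, with
$K\rho\leq c'-c\leq p/2$. Then $c'-c\leq(p-s)/2$. Up to $O(\rho)$ letters at each end,
$\zz[c,c'+p)$ is a factor of $\yy$ for a half $y$, and both $\zz[c,c')$ and
$\zz[c+p/2,c'+p/2)$ have a period at most $6\rho$.}

The two cuts are linked at the scale $\rho$. Take a shortest chain $y_1,\dots,y_j$. If
$j=0$, then $z$ has a $2\rho$-slip. So $j\geq1$. Up to $O(\rho)$ letters at each end,
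$U=\zz[c,c+p)$ is a factor of $\yy_1$, and $U'=\zz[c',c'+p)$ is a factor of $\yy_j$.

Assume $j\geq2$. Consecutive halves in the chain have different lengths. The difference
is at most $6\rho$, and it is a period of a prefix of length $p/2-O(\rho)$ of their
common factor. Thus each $\yy_i$ has, in each period, one maximal factor of length
$p/2+O(\rho)$ with a period at most $6\rho$. Call its right end a \emph{break}. The
common factor of two consecutive halves contains a break of both at distance at least
$p/5$ from its ends. So all $\yy_i$ agree within distance $p/5$ of a break and, by
periodic continuation, within distance $p/2-O(\rho)$.

Being $\rho$-critical, $c'$ is within $O(\rho)$ of a break of $U$, and $c+p$ is within
$O(\rho)$ of a break of $U'$. If $c'-c\leq p/2-K\rho$, then the break of $U$ near
$c'+p/2$ lies well inside a periodic part of $U'$, which is impossible. Otherwise the
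neighbourhoods of the two breaks give a $3K\rho$-slip.

So $j=1$. Write $y=y_1$ and $q=|y|$. Up to the same errors, $\zz_i=\yy_i$ on $U$ and
$\zz_i=\yy_{i-\phi}$ on $U'$, where $0\leq\phi<q$. Suppose $\phi\neq0$. Then the overlap
is shorter than $q$, so $c'-c=q+O(\rho)$. If $\phi\leq q/2$, then $z$ is an $s$-splice.
If $\phi\geq q-6\rho$, then $\phi$ is an $s$-slip of $z$. In the remaining case, $U'$
and the next copy of $U$ exhibit $z$ as an $s$-splice with the shift $p-q-\phi$.

Hence $\phi=0$, and $U,U'$ form one factor of $\yy$. As $q$ is not an $s$-slip, we have
$c'-c\leq(p-s)/2$. Finally, $\zz_i=\zz_{i+q}=\zz_{i+2q-p}$ for $i$ between $c+O(\rho)$
and $c'-O(\rho)$, and $2q\neq p$ by primitivity. This proves Claim~1.

\smallskip\noindent\emph{Claim 2. No three $\rho$-critical cuts have mutual distances
at least $K\rho$.}

Otherwise one of them, or its translate by $p/2$, lies on the shorter arc between the
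other two. By Claim~1, it is at least $K\rho$ away from the ends of this arc. So the cut
lies deep inside a factor with a period at most $6\rho$, and it is not $\rho$-critical.

\smallskip\noindent\emph{Claim 3. For $\rho=\sigma$ or $\rho=K^4\sigma$, there are two
$\rho$-critical cuts at distance at least $K^3\rho$.}

If this fails for $\rho=\sigma$, we may assume that $0$ is critical and that all
critical cuts lie in $[0,\ell]$ modulo $p$, where $\ell\leq K^3\sigma$. The least period
$P$ of $\zz[\ell,p)$ exceeds $s-\ell$, since it is not an $s$-slip. Critical
factorization gives a cut $c^*\in(\ell,\ell+P)$ at which every centred square has length
at least $2P$. For $r\geq P$, the interval $[c^*-r-K^4\sigma,c^*]$ contains $[0,\ell]$.
So $c^*$ is $K^4\sigma$-critical by Lemma~\ref{wall}. On the other hand, $c^*$ is not
critical, so it is the centre of a square of length $2r$ with $P\leq r<p$.
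Lemma~\ref{wall} yields $P<c^*<p+\ell-P$, and the cuts $0,c^*$ prove Claim~3.

\smallskip
Take $\rho$ and $c<c'\leq c+p/2$ from Claim~3, and take $y$, of length $q$, from
Claim~1. By Claim~2, all critical cuts lie in $[c-K\rho,c'+K\rho]$ modulo $p$. Let $c^*$
be a critical cut of $\yy$ nearest to the middle of $[c',c+p]$. It is at least $s/5$
away from both ends. By Claim~2 for $\rho'=K^2\rho$, it is not $\rho'$-critical in
$\zz$. So $\zz[c^*-r-\rho',c^*+r+\rho')$ has period $r$ for some $r<p$.
Lemma~\ref{wall} gives
$$c^*-r-\rho'>c-K\rho,\qquad c^*+r+\rho'<c'+p+K\rho .$$
Thus the square $\zz[c^*-r,c^*+r)$ lies in the part where $\zz$ agrees with $\yy$, and
therefore $r\geq q$. The same inequalities now place $c^*$ at least $\rho'/2$ inside
$[c+p/2,c'+p/2]$. Then $c^*$ is the centre of a square of length at most $12\rho$ in
$\yy$, a contradiction.
\end{proof}

Call a necklace \emph{$C$-regular} if it has the form $x^au$, or the form $x^aux^bu$
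with $0<a-b\leq C$, where $x$ is primitive and $|x|,|u|\leq C$.

\begin{lem}\label{base}
To each necklace $z$ of length $p\geq100s$ which has an $s$-slip or is an $s$-splice,
one can assign a necklace $x$, its \emph{base}, so that the following holds.
\begin{enumerate}
\item The words $\xx$ and $\zz$ have a common factor of length at least $3|x|+p/12$.
\item The necklace $z$ is $O(|x|+s)$-regular.
\item If $|x|\geq200s$, then $x$ is the base of $O_s(\ell/|x|)$ necklaces of length at
most $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
First, a necklace $x$ of length $d\geq100s$ has only $O(s)$ different $s$-slips modulo
$d$. Indeed, let $\xx_i=\xx_{i+\phi}$ on $[a,a+d-s)$, with $0<\phi<d$. Conjugates
beginning in $[a,a+\phi-s]$ have period $\phi$, and those beginning in $[a+\phi,a+d-s]$
have period $d-\phi$. So a fixed critical cut $c$ lies less than $s$ to the left of $a$
or of $a+\phi$. Then the fixed word $v=\xx[c+s,c+d-s)$ occurs again at distance
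$\pm\phi$. If $v$ had more than $2s+2$ occurrences per period, any two gaps between
consecutive occurrences would add up to at most $|v|$. By Fine--Wilf, all gaps would be
multiples of the least period of $v$, contradicting the primitivity of $x$.

Call $y$ a \emph{child} of $x$ if $|y|>|x|$ and $\xx,\yy$ have a common factor of length
$|x|+|y|-2s$. Let $|x|\geq200s$. Then $|y|$ is a $2s$-slip of $x$. Given $|y|$, the
common factor has $O(s)$ possible starting points in $\xx$, and it determines $y$. So $x$
has $O_s(\ell/|x|)$ children of length at most $\ell$. Note also that if $0<\phi<|y|$ is
a $2s$-slip of $y$, then $\yy$ has a factor with period $\phi$ and length $|y|+\phi-2s$.
Its first $\phi$ letters are a power of a primitive word $x$. Then $y$ is a child of $x$,
and $\phi<|x|+2s$ by Fine--Wilf. We say that $x$ \emph{comes from} $\phi$.

\emph{Case 1: $z$ has an $s$-slip $0<\phi\leq0.45p$.} Let the base $x$ come from $\phi$.
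The common factor has length $p+\phi-s$, which gives (1). Moreover, $z=x^au$ with
$|u|\leq|x|+s$.

\emph{Case 2: $z$ has an $s$-slip $0.45p<\phi\leq p/2$}, say $\zz_i=\zz_{i+\phi}$ on
$[0,p-s)$. Then $z$ is a child of $y=\zz[0,\phi)$. The number $\delta=p-2\phi$ is
positive by primitivity, and it is a period of $\zz[-\delta,p-\phi-s)$. Write
$\zz[-\delta,0)=x^j$ with $x$ primitive, and take $x$ as the base. Then (1) holds, $y$ is
a child of $x$, and $\delta<|x|+s$. Moreover, $y=x^bu$ with $|u|\leq|x|+s$, and
$z=x^{b+j}ux^bu$.

\emph{Case 3: $z$ satisfies \eqref{splice}.} Then $\phi$ is a $2s$-slip of $y$; let the
base come from it. We have $\zz_i=\zz_{i+\phi}$ on $[q-\phi+s,2q-s)$, which gives (1).
Also $\zz_i=\zz_{i+q+\phi}$ on $[s,2q-\phi-s)$. So $z$ has an $O(|x|+s)$-slip within
$O(|x|+s)$ of $p/2$, and the computation of Case~2 gives (2).

As the negative of a slip is a slip, these cases are exhaustive. In each of them, $z$ is
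a child of $x$, or is one of $O_s(1)$ necklaces determined by a shorter child $y$ of $x$.
In Case~3 this holds because there are $O(s)$ choices for each of $\phi$, $p$ and the
origin of $\yy$. This proves (3).
\end{proof}

\begin{coro}\label{regular}
Every root has length $O(\Lambda)$, and $\Sq(\LL)=O(\Lambda^2)$. For each
$\varepsilon>0$ there is $C$, depending only on $\varepsilon$, such that all but
$\varepsilon\Lambda$ roots are $C$-regular.
\end{coro}

\begin{proof}
If a root $z$ has base $x$, then $|z|\leq24\lambda(x)\leq24\Lambda$ by \eqref{power}. For
$\sigma>56\Lambda$ no root is $\sigma$-splittable, so Proposition~\ref{dichotomy} bounds
the lengths of all roots. The bound on $\Sq(\LL)$ follows from \eqref{lambda}.

Now fix $\sigma\geq448/\varepsilon$. All but $\varepsilon\Lambda/2$ roots are shorter than
$100s$ or have a base. For $d\geq200s$, the number of roots whose base is longer than $d$
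is $\sum_xO_s(\lambda(x)/d)=O_s(\Lambda/d)$. Choose $d$ large and apply
Lemma~\ref{base}(2).
\end{proof}

\subsection{The cost of regular roots}
A \emph{pattern} with base $x$ is a non-periodic word $\cdots xx\,u\,xx\cdots$, taken up
to shift, where $x$ is primitive. Fix $x$ and $u$, and put
$$d=|x|,\qquad y_a=x^au,\qquad q_a=|y_a|,\qquad y_{a,b}=x^aux^bu\quad(a>b).$$
Roots $y_a$ are \emph{single} and roots $y_{a,b}$ are \emph{double}. In this subsection,
exponents are large compared with $|xu|$. If $y_{a,b}$ is a root with $a\leq1.01b$, then
$y_a$ and $y_b$ are roots too.

Between two copies of $u$, the power $x^a$ extends to a maximal factor with period $d$,
called a \emph{block}. It gains $e'$ letters on the left and $e$ letters on the right,
independently of $a$. By Fine--Wilf,
$$t:=|u|+d-1-e-e'\geq1,$$
and every long factor with a short period lies in a block. So long common factors of words
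of this kind arise only by aligning blocks. Let $\langle a_1,\dots,a_j\rangle$ be
$x^{a_1}u\cdots ux^{a_j}$ extended by the same $e'$ and $e$ letters. Its length is
$q_{a_1}+\dots+q_{a_j}+d-1-t$.

\begin{lem}\label{single}
Fix finitely many patterns and finitely many necklaces. Let $Y$ be a set of roots, each of
which is a single root of one of the patterns or one of the necklaces. Let $\ell_\pi$ be the
largest length of a member of $Y$ with pattern $\pi$, and let $\ell_x$ be the largest
$\ell_\pi$ with base $x$. Then
$$\Lambda(Y)\geq\sum_x\frac{\ell_x}{2}+\sum_\pi\min(t_\pi,d_\pi)\frac{\ell_\pi}{d_\pi}-O(1).$$
\end{lem}

\begin{proof}
Treat the roots with bounded exponents as some of the fixed necklaces, and leave all these
aside at first. Add the $r$ roots of one pattern $\pi$ in order of length. The first one,
$y_a$, costs at least $2q_a-1$. If $y_{a'}$ follows $y_a$, all words it shares with the
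earlier roots are factors of $\langle a,a\rangle$. By \eqref{super}, it costs at least
$$2q_{a'}-1-|\langle a,a\rangle|=2(q_{a'}-q_a)+t-d .$$
As $r\leq\ell_\pi/d$, the total is at least $\ell_\pi+\min(t,d)\ell_\pi/d-O(1)$.

Now unite the languages of the patterns in order of decreasing $\ell_\pi$. Different bases
share only words of bounded length. Consider a word of length $k$ shared by $\pi$ and an
earlier pattern with the same base. Up to $O(1)$ letters at its ends, it lies in a block.
So there are $O(1)$ such words for each $k$, and none for $k>\ell_\pi+O(1)$.

Let $C_1\leq k\leq\ell_\pi-C_1$, with $C_1$ a large constant. A root $y_a$ containing such a
word has $q_a\geq k-O(1)$. Its cycle in $\Gamma_k$ meets, inside $\langle a,a\rangle$, the
cycle of the longest root of its pattern, and the latter contains the cycle of $x$. Hence the
shared vertices lie in one component of each of the two graphs. The number $\kappa_k$ of the
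union is then at least the sum of the two numbers minus one. Thus each pattern other than the
first of its base loses at most $\ell_\pi+O(1)$ in the union.

Finally, add the fixed necklaces using \eqref{cost}. For a base $x$ we may take
$|f|=\ell_x+O(1)$, so its cost is at least $-\ell_x/2-O(1)$. For the others we may take
$|f|=O(1)$.
\end{proof}

Fix an exponent $b$. Let $f_c$ arise from $\langle b,c\rangle$ by prepending the letter which
precedes every block and appending the letter which continues the period $d$. This word says
that a complete block with exponent $b$ is followed by a block with exponent greater than $c$.
Define $f'_c$ symmetrically from $\langle c,b\rangle$. Both have length $q_b+q_c+d+1-t$. We view
a double root $y_{a,b}$ also as an edge between the integers $a$ and $b$.

\begin{lem}\label{double}
Let $z=y_{a,b}$ be a root of length $p$, with $a\leq1.01b$. Let $Y\not\ni z$ be a set of roots
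containing all single roots of the pattern. Assume that
\begin{itemize}
\item[$(*)$] if $y\in Y$ and $\yy$ contains $f_{b-1}$ or $f'_{b-1}$, then $y=y_b$ or $y=y_{c,b}$
with $b<c<a$.
\end{itemize}
Then the cost of adding $z$ to $Y$ is at least $t$. Moreover, it is at least
\begin{enumerate}
\item $d$, if $t=1$, $a=b+1$ and $g(y_b)=q_b$;
\item $d+1$, if $a\geq b+2$ and $y_{a-1,b}\notin Y$;
\item $2+(a-b-2)d$, if $t=1$, $a\geq b+2$ and $y_{a-1,b}\in Y$;
\item $p/3$, if double roots of the pattern belonging to $Y$ form a path from $a$ to $b$ within
$[0.99b,1.01b]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the largest exponent with $y_{c,b}\in Y$, or $c=b$ if there is none. By $(*)$, the words
$f_c,f'_c$ are not in $\LL_Y$. So \eqref{cost} bounds the cost from below by $t+(a-c-1)d$. This
gives the first statement and (2).

In (1), that bound used only $k\geq p-1$. The factor $\langle b,b,b\rangle$ of $\zz$ makes $y_b$
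present for the $d-1$ values $2q_b\leq k<p-1$. By $(*)$, it was not present there before.

For (3) and (4), let $p-1\leq k\leq4p/3$. Let $v,v'$ be the vertices of the cycle of $z$ centred at
its two blocks. Each of the two arcs between them has an edge containing $f_c$ or $f'_c$. If $v$ and
$v'$ are connected in $\Gamma_k(\LL_Y)$, then adding $z$ raises $\beta_k$ by at least $2$, of which
only $1$ has been counted.

In (3), they are connected through the cycles of $y_a$, $y_{a-1}$ and $y_{a-1,b}$ for all
$p-1\leq k<2q_{a-1}$. Indeed, these cycles meet in $\langle a-1,a-1\rangle$ and in
$\langle b,a-1,b\rangle$. There are $1+(a-b-2)d$ such $k$. In (4), they are connected through the
cycles of the path for all our $k$, because two double roots with a common exponent share that block
and almost all of both neighbouring blocks.
\end{proof}

\begin{prop}\label{stable}
As $\Lambda\to\infty$, we have $\Sq(\LL)\leq(\frac6{19}+o(1))\Lambda^2$. Suppose that
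$\Sq(\LL)\geq(\frac6{19}-o(1))\Lambda^2$. Then there are letters $0,1$ such that the longest root of
the form $0^H1$ has $H=(\frac{10}{19}+o(1))\Lambda$, and at least $(\frac25-o(1))H$ roots have the
form $0^a10^b1$ with $a/2<b<a$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$, take $C$ from Corollary~\ref{regular}, and let $\Lambda\to\infty$. Implied
constants may depend on $\varepsilon$, except where $\varepsilon$ is displayed. Call a pattern with
$|x|,|u|\leq C$ \emph{relevant} if it has a single root of length at least $\varepsilon\Lambda$.

There are $O(1)$ relevant patterns. Indeed, take $\varepsilon\Lambda/4\leq k\leq\varepsilon\Lambda/2$
and a large constant $C_1$. For each relevant pattern, consider the prefix of $x^{C_1}uxx\cdots$ of
length $k+1$. This edge lies on the cycle of the longest single root of its pattern, and on that of no
other relevant pattern. Its least period is $k-O(1)$. Restricting $Z_k$ to these edges, we see that
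their number is at most $T(k)$ plus the number of roots of length $k+O(1)$. By \eqref{identity}, the
average of this bound over $k$ is $O(1)$.

Let $Y$ be the smallest hereditary set containing all single roots of relevant patterns. The Lyndon
word of $x^au$ begins within $O(1)$ letters of $u$. So each of its factors is a factor of $\xx$ up to
$O(1)$ letters at its ends, and Lemma~\ref{single} applies to $Y$. Add the other roots to $Y$ in order
of length. All of them have positive cost.

Consider the $C$-regular double roots of length at least $3\varepsilon\Lambda$. Their patterns are
relevant. Only $o(\Lambda)$ of them violate $(*)$ at the moment they are added. To see this, let an
earlier root $y$ violate $(*)$ for $z$. The only period of $f_{b-1}$ or $f'_{b-1}$ smaller than
$2q_b-O(1)$ is $q_b$. So $|y|=|z|-O(1)$, and $y$ affects $O(1)$ roots $z$. Moreover, for any fixed $C'$
and large $\Lambda$, the root $y$ is not $C'$-regular, as it would then have the pattern of $z$ and
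satisfy $(*)$. By Corollary~\ref{regular}, there are $o(\Lambda)$ such $y$.

Discard these double roots. Discard also those with $g(y_b)>q_b$; there are $O(1)$ of them by
\eqref{lambda}. Divide the integers into intervals of length $\sqrt\Lambda$, and discard the
$O(\sqrt\Lambda)$ roots whose exponents lie in different intervals. Finally, discard each root which
closes a cycle with earlier retained roots of its pattern. By Lemma~\ref{double}(4), this happens $O(1)$
times.

For a pattern $\pi$, put $V=\ell_\pi/d$ and let $J$ be the number of retained double roots. These form a
forest, so at most $V-v$ of them have both exponents at least $v$. Hence the single roots in $Y$ and the
retained double roots of $\pi$ have total length at most $Q_\pi+O(\Lambda)$, where
$$Q_\pi=d\,\bigl(\tfrac12V^2+2VJ-J^2\bigr).$$
By Lemma~\ref{double}, the retained double roots cost at least $\gamma J-o(\Lambda)$ together, where
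$$\gamma=\begin{cases}1&\text{if }d=t=1,\\ 5/2&\text{if }t=1,\ d\geq3,\\ 2&\text{otherwise.}\end{cases}$$
In the middle case, a root of cost less than $3$ must be some $y_{b+2,b}$ with $y_{b+1,b}$ also a root,
and we pair these two. Put $c_\pi=\min(t,d)V+\gamma J$ and $\Lambda_x=\ell_x/2+\sum c_\pi$, the sum being
over the patterns with base $x$. Using Corollary~\ref{regular} and \eqref{lambda} for the roots not
counted in $Q_\pi$, we obtain
\begin{equation}\label{totals}
\sum_x\Lambda_x\leq(1+o(1))\Lambda,\qquad \Sq(\LL)\leq\sum_\pi Q_\pi+O(\varepsilon\Lambda^2).
\end{equation}

Fix a base $x$. If $d\geq3$, then $0.6Vc_\pi-Q_\pi/d$ is at least $0.1V^2-0.5VJ+J^2$ for $t=1$, and at
least $0.7V^2-0.8VJ+J^2$ for $t\geq2$. Both forms are non-negative, so
$$\sum Q_\pi\leq0.6\,\ell_x\sum c_\pi\leq0.3\,\Lambda_x^2 .$$
Let $d\leq2$, and put $C_\pi=\ell_\pi/2+c_\pi$. Direct expansion gives
\begin{align*}
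0.3\,C_\pi^2-Q_\pi&\geq0.2\,(V-4J)^2&&\text{if }d=2,\\
0.3\,C_\pi^2-Q_\pi&=0.175V^2-0.2VJ+2.2J^2\geq0&&\text{if }d=1,\ t\geq2,\\
\tfrac6{19}\,C_\pi^2-Q_\pi&=\tfrac1{19}(2V-5J)^2&&\text{if }d=t=1.
\end{align*}
Choose $\pi_1$ with $\ell_{\pi_1}=\ell_x$. Since $\ell_\pi\leq2c_\pi$, we have $C_{\pi_1}\geq\ell_x$ and
$C_\pi^2\leq c_\pi^2+\frac32\ell_xc_\pi$. Therefore
$$\sum C_\pi^2\leq\Lambda_x^2-\tfrac12\,\ell_x\sum_{\pi\neq\pi_1}c_\pi .$$
As $0.3<\frac6{19}$, the first statement follows from \eqref{totals}.

If the bound is asymptotically attained, all these estimates are tight up to $O(\varepsilon\Lambda^2)$. So
one base has $\Lambda_x\geq(1-O(\varepsilon))\Lambda$, and it has $d=1$. Since $Q_\pi\leq2\ell_xc_\pi$, the
length $\ell_x$ is at least a constant multiple of $\Lambda$. Hence
$\sum_{\pi\neq\pi_1}c_\pi=O(\varepsilon\Lambda)$. The pattern $\pi_1$ then has $t=1$, i.e., it is
$\cdots00100\cdots$. It satisfies $\frac32V+J=(1+O(\varepsilon))\Lambda$ and
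$(2V-5J)^2=O(\varepsilon\Lambda^2)$. It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
Take $\LL$ from Lemma~\ref{closure} and $\Lambda=\Lambda(w)$. Then $|w|\leq\Lambda+\Sq(\LL)$. By
Corollary~\ref{regular}, $\Lambda\to\infty$ as $|w|\to\infty$, and Proposition~\ref{stable} applies.
\end{proof}

\section{Proof of Theorem \ref{exact}}

Let $\Lambda=\Lambda(w)$ be large and let $|w|\geq F(\Lambda)$. We have to show that $|w|=F(\Lambda)$. Take
$\LL$ from Lemma~\ref{closure}, and take $0,1,H$ from Proposition~\ref{stable}. From now on, $y_a=0^a1$,
$y_{a,b}=0^a10^b1$ and $z_a=y_{a,a-1}$, with small exponents allowed.

Since $\LL$ is closed, all $y_a$ with $0\leq a\leq H$ are roots, $g(0)\geq\lceil H/2\rceil$, and every root
$z_a$ has $a\leq H$. The roots $0$ and $y_a$, together with the double roots from Proposition~\ref{stable},
contribute $(1-o(1))\Lambda$ to \eqref{identity}. So there are $o(H)$ other roots, $\tau=o(H)$, and
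$\lambda(x)=o(H)$ for every root $x\neq0$.

\begin{lem}\label{long}
For each $\varepsilon>0$ and large $\Lambda$, every root of length at least $\varepsilon H$ is some $y_a$, or
some $y_{a,b}$ with $a-b\leq\varepsilon^2H$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{dichotomy} with $\sigma=\lceil\varepsilon'H\rceil$, where $\varepsilon'$ is small in
terms of $\varepsilon$. As $\tau=o(H)$, the root is not splittable at any of the four scales, so it has a
base. By \eqref{power}, the base is $0$. By Lemma~\ref{base}(2), and \eqref{power} again, the root is $0^au$
or $0^au0^bu$, where $|u|$ and $a-b$ are $O(\sigma)$.

We may assume that $u$ neither begins nor ends with $0$. Suppose $u\neq1$. For
$2|u|\leq j\leq\varepsilon H/3$, the word $0^ju$ is an unbordered edge lying on a cycle. So either $T$ is
positive for that graph, or $0^ju$ is itself one of the $o(H)$ other roots. This cannot hold for so many $j$.
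\end{proof}

Let $\varepsilon$ tend to zero slowly enough for Lemma~\ref{long} to remain valid, and call roots of length at
least $\varepsilon H$ \emph{long}. Let $W$ be the set of long roots $y_{a,b}$ with $a-b\geq2$. Put
\begin{gather*}
\JJ=\{a\colon z_a\text{ is a root}\},\qquad J=|\JJ|,\qquad R=\Lambda-\bigl(\lceil H/2\rceil+1+H+J\bigr),\\
\theta=\sum_{H-J<a\leq H}(2a+1)-\sum_{a\in\JJ}(2a+1)\geq0 .
\end{gather*}
Let $\mu$ be the number of conjugates of the squares $y_a^2$ ($0\leq a\leq H$) and $z_a^2$ ($a\in\JJ$) which
do not occur in $w$. We call them \emph{missing}.

\begin{lem}\label{budget}
We have $\tau\leq R=O(1)$ and $\theta=O(H)$. If $R\geq1$, then $\mu\leq(0.2+o(1))H$. If $R=0$, then
\begin{equation}\label{rzero}
\mu+\theta+0.6\,\chi H\leq(1.4+o(1))H,
\end{equation}
where $\chi=1$ for odd $H$ and $\chi=0$ for even $H$.
\end{lem}

\begin{proof}
By \eqref{identity}, $R$ bounds $\tau$, the number of roots other than $0,y_a,z_a$, and the excess of
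$\sum_ag(a)$, summed over letters, over $\lceil H/2\rceil+1$. Together with \eqref{lambda}, this gives
$$\Sq(w)\leq\lceil H/2\rceil+\binom{H+2}2+\sum_{a\in\JJ}(2a+1)-\mu+\sum_{z\in W}|z|+o(H)R .$$
Adding $\Lambda$, we get
$$|w|\leq\Phi(H,J)+H+J-\theta-\mu+\sum_{z\in W}|z|+o(H)R .$$
On the other hand, \eqref{FPhi} and $J+R=(0.4+o(1))H$ give
$$|w|\geq\Phi(H+\chi,J+R-\chi)\geq\Phi(H,J)+(1.2-o(1))HR+(0.6-o(1))\chi H .$$
Hence
\begin{equation}\label{balance}
\mu+\theta+(1.2-o(1))HR+0.6\,\chi H\leq(1.4+o(1))H+\sum_{z\in W}|z| .
\end{equation}

By Lemma~\ref{indep}, the set $Y=\{0,y_0,\dots,y_H\}$ has $\Lambda(Y)\geq\lceil H/2\rceil+1+H$. Add to it all
roots $y_{a,b}$ in order of length. The result is hereditary for an order with $0<1$. Then add the other roots
in order of length. Each added root costs at least $1$, and members of $W$ cost at least $2$ by
Lemma~\ref{double}. So $2|W|\leq R$. As $|z|\leq2H$ for $z\in W$, \eqref{balance} gives $R=O(1)$ and
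$\theta=O(H)$, as well as \eqref{rzero}.

The roots $z_a$ and the members of $W$ form a forest. Indeed, as $|W|=O(1)$, the exponents on a cycle would
agree up to a factor $1+o(1)$, and Lemma~\ref{double}(4) would contradict $R=O(1)$. So at most $H-v$ of these
roots have both exponents at least $v$. It follows that
$$\sum_{z\in W}|z|\leq\theta+(1.2+o(1))H|W| .$$
If $R\geq1$, then $R-|W|\geq1$, and \eqref{balance} gives the bound on $\mu$.
\end{proof}

Since $\theta=O(H)$, the set $\JJ$ consists of $O(\sqrt H)$ intervals of integers.

\begin{lem}\label{missing}
At least $(0.6-o(1))H$ roots $y_a$ have a missing square. Consequently, $R=0$.
\end{lem}

\begin{proof}
Choose $\eta=o(H)$ which exceeds $R$, exceeds $a-b+2$ for all long roots $y_{a,b}$, and exceeds $2g(z)$ for
all roots $z\neq0$ which are not long. Only $0$ and long roots are active at $k\geq\eta$, and any $\eta$
consecutive values of $k$ include one with $T(k)=0$. In particular, for a letter $e\notin\{0,1\}$, each of
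$e0^{2\eta}$ and $0^{2\eta}e$ occurs in $w$ at most once, since an edge traversed twice lies on a cycle. There
are $O(1)$ such letters.

Fix $\delta>0$. Consider the $a\in[\delta H,H)$ such that $T(2a+2)=0$ and $a$ is not an exponent of a double
root. There are at least $(0.6-\delta-o(1))H$ of them. No root active at $2a+2$ contains $10^a1$. So the
conjugates of $y_a^2$ are vertices of $\Gamma_{2a+2}$ lying on no cycle, and none of them occurs twice in $w$.

Suppose that none of them is missing. They come from occurrences of $10^a1$ preceded by exactly $l$ zeros and
followed by exactly $r$ zeros, where $l+r\geq a$. Call such occurrences \emph{productive}.

Assume first that all productive occurrences have $l,r\geq a/2$. They all contain one and the same square, so
there is only one of them, and it has $l,r\geq a$. If $l,r>a$, the squares lie on a directed path which begins
and ends on the cycle of $y_H$, and this is impossible. So on one side there are exactly $a$ zeros. Beyond them
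comes an end of $w$ or a letter $e\notin\{0,1\}$, because a $1$ would give a second productive occurrence. This
happens for $O(1)$ values of $a$.

Otherwise some productive occurrence has $l<a/2$ or $r<a/2$. By symmetry, consider the first alternative. Take
two such occurrences, with parameters $(l,a,r)$ and $(l',a',r')$, in this order in $w$. We claim that
$a'>\frac32a-2\eta$. If not, choose $k\in[2l'+\eta,2l'+2\eta]$ with $T(k)=0$; then $k\leq\frac32a$. Since
$r>a/2$, the factor $0^a10^r$ begins with a vertex of the cycle of $y_H$ in $\Gamma_k$. Later, $w$ returns to
this cycle through the edge $e0^{l'}10^{k-l'-1}$, where $e\neq0$ is a letter. So this edge lies on a cycle. By
the choice of $\eta$, it belongs to no active root, a contradiction. The values of $a$ concerned thus grow
geometrically, and $O_\delta(1)$ of them lie in $[\delta H,H)$.

Letting $\delta\to0$, we get the first statement. The second one follows from Lemma~\ref{budget}.
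\end{proof}

So $T$ vanishes identically, and the only roots are $0$, $y_a$ and $z_a$. Moreover, $g(0)=\lceil H/2\rceil$ and
$\lambda(z)=1$ for $z\neq0$. Write
$$w=0^{a_0}10^{a_1}1\cdots10^{a_m}.$$
We now call the numbers $a_i$ \emph{blocks}, and $a_1,\dots,a_{m-1}$ \emph{inner} blocks. Divide the non-negative
integers into intervals, called \emph{clusters}, by putting $a-1$ and $a$ together when $a\in\JJ$ or $a>H$. A
\emph{stay} is a maximal sequence of consecutive inner blocks from one cluster.

\begin{lem}\label{rules}
The word $w$ has the following properties.
\begin{enumerate}
\item For a necklace $z\neq0$, it contains no factor of $\zz$ of length $3|z|$. In particular, consecutive blocks
$l,b,b,r$ satisfy $l+r<b$.
\item If $b+1\in\JJ$ and $b+2\leq H$, an inner block $b$ has no neighbour greater than $b+1$.
\item If $b,b+1\in\JJ$, the sequences $b-1,b,b+1$ and $b+1,b,b-1$ of inner blocks do not both occur.
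\item If $b$ is the largest element of a cluster, the blocks greater than $b$ are consecutive in $w$. In
particular, each cluster has at most two stays.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) follows from \eqref{power}. In each of the other cases, a violation yields an edge which lies on a
cycle but belongs to no root.

(2) In $\Gamma_{2b+3}$, the edge $0^{b+2}10^b1$, or its reversal, would join the cycles of $y_{b+2}$ and
$z_{b+1}$. Both of them meet the cycle of $y_{b+1}$.

(3) In $\Gamma_{3b+1}$, the edge $10^{b-1}10^b10^b$ and its reversal would both join the cycles of $z_b$ and
$z_{b+1}$.

(4) Take the least $b$ for which this fails. Then some stay in the cluster of $b$ has blocks greater than $b$ on
both sides. By (2), it begins and ends with $b$. In $\Gamma_{2b+2}$, we get a directed walk from the cycle of
$y_{b+1}$ to itself whose first edge is $0^{b+1}10^b1$. But $z_{b+1}$ is not a root.
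\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
By (1) and (2), adjacent blocks of a stay with values between $2$ and $H$ differ by exactly one, except possibly
for an equal pair at an end of the stay. Consider $a\leq H-2$ with $a-1,a,a+1\in\JJ$ such that neither $a-1$ nor
$a$ is among the first two or the last two blocks of a stay. All but $O(\sqrt H)$ elements of $\JJ$ qualify.

By (3), each maximal alternation of inner blocks $a-1$ and $a$ has, with its two neighbours, the form
$$a-2,\ (a-1,a)^j,\ a+1$$
or the reverse form, and the direction is always the same. By (1), $j\leq2$. This provides at most $2a-1$ of the
$2a+1$ conjugates of $z_a^2$. Together with Lemma~\ref{missing}, we have found $(1.4-o(1))H$ missing squares,
using at most two from each root. By \eqref{rzero}, $H$ is even, $\theta=o(H)$, and each root has $o(H)$ missing
squares. Consequently:
\begin{itemize}
\item all blocks are at most $H$;
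\item $\JJ$ contains $[0.61H,H]$ and has no element below $0.59H$;
\item every integer between $o(H)$ and $H$ is an inner block.
\end{itemize}

By (3), the successive alternations within a stay either all move upwards or all move downwards. The cluster of
$H$ has a single stay. Reversing $w$ if necessary, we assume that it moves upwards. As $z_H$ has only $o(H)$
missing squares, $w$ has consecutive blocks
$$H-2,\ H-1,\ H,\ H-1,\ H,\ b\qquad\text{with }b=H-o(H).$$
Write $w=w'w''$, where $w''$ begins with the zeros of the block $b$.

If $b$ is the last block, then $|w''|\leq H$. Otherwise $b=H$ or $b=H-1$. By (1), the next block is $0$ in the
first case and at most $1$ in the second case. By (1) and (4), $w''$ is then a prefix of one of the words
\begin{equation}\label{tails}
0^H11,\qquad 0^{H-1}11,\qquad 0^{H-1}1010,\qquad 0^{H-1}1011 .
\end{equation}

By (4), $w'$ visits the clusters in increasing order. Hence $a_0\leq a_1=o(H)$. No two adjacent inner blocks of
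$w'$ are equal. In a one-element cluster, the following block would be at least as large, contrary to (1). In a
larger cluster, both neighbours of the pair would exceed $H/2$, again contrary to (1).

By (2), each stay of $w'$ before the last one ends with the largest element of its cluster, so it moves upwards.
Each maximal alternation in $w'$ except the last one is thus followed by a block greater than both of its values.
By (1), it has at most four blocks, and the last one has four blocks in $w'$ too. Successive alternations in a stay
share a block. So the number of inner blocks of $w'$ equal to $a$ is at most $1+|\JJ\cap\{a,a+1\}|$.

Let $S$ be the sum of $a+1$ over the $a\leq H$ which are not inner blocks of $w'$. We obtain
$$|w'|\leq\Phi(H,J)-(H+3)+(a_0+1-S).$$
Since $S\geq\binom{a_1+1}{2}\geq a_1\geq a_0$, the last bracket is at most $1$. It equals $1$ only if $w$ begins
with $1101001$ or $0101001$.

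Thus $|w|>\Phi(H,J)$ would require one of these two beginnings, together with one of the last two words of
\eqref{tails} as $w''$. In each of the four combinations, one of the squares $11$, $0101$, $1010$ occurs twice in
$w$. It is then a vertex on a cycle of $\Gamma_2$ or $\Gamma_4$, but it belongs to no root active there. This is
impossible, so $|w|\leq\Phi(H,J)$. Finally, $H$ is even and $R=0$, whence $\Phi(H,J)\leq F(\Lambda)$ by
\eqref{FPhi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} L. Balkov\'a, E. Pelantov\'a, \v S. Starosta, \emph{Proof of the Brlek--Reutenauer conjecture},
Theoret. Comput. Sci. 475 (2013), 120--125.

\bibitem{BL1} S. Brlek, S. Li, \emph{On the number of squares in a finite word}, Comb. Theory 5(1) (2025), \#3.

\bibitem{BL2} S. Brlek, S. Li, \emph{On the number of distinct squares in finite sequences: some old and new
results}, WORDS 2023, Lecture Notes in Comput. Sci. 13899, 35--44.

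\bibitem{BR} S. Brlek, C. Reutenauer, \emph{Complexity and palindromic defect of infinite words}, Theoret. Comput.
Sci. 412 (2011), 493--497.

\bibitem{DFT} A. Deza, F. Franek, A. Thierry, \emph{How many double squares can a string contain?}, Discrete Appl.
Math. 180 (2015), 52--69.

\bibitem{DJP} X. Droubay, J. Justin, G. Pirillo, \emph{Episturmian words and some constructions of de Luca and
Rauzy}, Theoret. Comput. Sci. 255 (2001), 539--553.

\bibitem{FS} A. S. Fraenkel, J. Simpson, \emph{How many squares can a string contain?}, J. Combin. Theory Ser. A 82
(1998), 112--120.

\bibitem{Hamai} R. Hamai, \emph{An asymptotically tight bound on the number of distinct squares in circular words},
arXiv:2609.32084.

\bibitem{Ilie} L. Ilie, \emph{A note on the number of squares in a word}, Theoret. Comput. Sci. 380 (2007),
373--376.

\bibitem{Lo} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.

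\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, sequence A248958.

\bibitem{TGI} E. Tomita, P. Guo, T. I, \emph{Tighter upper bounds on distinct $k$-powers via left Lyndon trees},
arXiv:2602.12711.

\end{thebibliography}
\end{document}
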